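\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fo}{\operatorname{FPP}_1}
\newcommand{\Fl}{\operatorname{FPP}_\lambda}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Coexistence of competing first passage percolation\\ on graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
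In first passage percolation in a hostile environment, a process $\Fo$ grows from the origin at rate $1$ and competes with a process $\Fl$, which grows at rate $\lambda$ from dormant seeds of density $\mu$. Candellero and Stauffer proved coexistence, for every $\lambda$ and small $\mu$, on vertex transitive, non-amenable, hyperbolic graphs, and asked what happens without hyperbolicity.
We prove coexistence, for $\lambda$ in a neighborhood of $1$ and small $\mu$, on every vertex transitive graph of exponential growth, and we show that this property characterizes exponential growth.
Some restriction on $\lambda$ is necessary: on graphs of linear divergence, such as the product of a regular tree and $\Z$, $\Fo$ dies out for all large $\lambda$ and all $\mu>0$.
No restriction is needed if the graph contains a Morse binary tree. This covers all non-amenable hyperbolic graphs of bounded degree and all acylindrically hyperbolic groups, and it leads to an exact criterion for CAT(0) groups.
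We also show that the model is monotone in both parameters when $\lambda\geq1$.
\end{abstract}

\section{Introduction}

We study \emph{first passage percolation in a hostile environment} (FPPHE), a model of Sidoravicius and Stauffer~\cite{SS}. Let $G$ be an infinite connected graph of maximum degree $\Delta<\infty$, with a distinguished vertex $o$. Every other vertex hosts a \emph{seed} independently with probability $\mu\in(0,1)$. The process $\Fo$ starts from $o$ and crosses edges at rate $1$. A seed is dormant until one of the processes reaches it, and from then on it is a source of the process $\Fl$, which crosses edges at rate $\lambda>0$. Every vertex without a seed belongs permanently to the process that reaches it first.

A process \emph{survives} if it eventually holds an infinite connected set, and otherwise it \emph{dies out}. One distinguishes three regimes:
\begin{itemize}
\item \emph{extinction}: $\Fo$ dies out almost surely;
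\item \emph{strong survival}: with positive probability $\Fo$ survives and $\Fl$ dies out;
\item \emph{coexistence}: with positive probability both survive.
\end{itemize}

On $\Z^d$, $d\geq 2$, strong survival holds for $\lambda<1$ and small $\mu$~\cite{SS}, and extinction holds for $\lambda\geq1$ (see the introduction of~\cite{CS2}). For $d\geq3$, Finn and Stauffer~\cite{FS} obtained coexistence for small $\lambda$ and a range of densities $\mu$.

The work closest to this one is that of Candellero and Stauffer~\cite{CS}. They showed that $\Fo$ survives with positive probability on non-amenable hyperbolic graphs, for every $\lambda$ and small $\mu$, and that $\Fl$ survives almost surely on vertex transitive hyperbolic graphs. Coexistence follows when all three assumptions hold. They noted that certain free products behave in the same way, and asked in~\cite[Section 8]{CS} whether survival of $\Fo$ and coexistence extend to general non-amenable graphs. They also asked whether survival of $\Fl$ extends to graphs of exponential growth. We answer the first question, and part of the second.

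\subsection{Our results}

For a vertex transitive graph $G$, let $B(o,n)$ be the ball of radius $n$ and set
\[
g:=\lim_{n\to\infty}|B(o,n)|^{1/n},\qquad \Lambda_G:=2^{(g-1)/(8\Delta)}.
\]
The graph has \emph{exponential growth} if $g>1$, that is, if $\Lambda_G>1$. This holds whenever $G$ is non-amenable, and also for many amenable graphs, such as Cayley graphs of lamplighter groups.

\begin{Theorem}[Survival of $\Fo$]\label{thm:one}
Let $G$ be vertex transitive with exponential growth. If $\max\{1,\lambda\}\leq(1-\mu)\Lambda_G$, then $\Fo$ survives with positive probability.
\end{Theorem}

\begin{Theorem}[Survival of $\Fl$]\label{thm:lambda}
Let $G$ be vertex transitive with exponential growth. If $\lambda>1/\Lambda_G$, then $\Fl$ survives almost surely for every $\mu\in(0,1)$.
\end{Theorem}

These theorems give coexistence, under a growth assumption that cannot be weakened.

\begin{Corollary}[Coexistence]\label{cor:coex}
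For a vertex transitive graph $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ has exponential growth.
\item[(ii)] There are $\Lambda>1$ and $\mu_0>0$ such that coexistence holds for all $\lambda\in[1/\Lambda,\Lambda]$ and $\mu\in(0,\mu_0)$.
\item[(iii)] $\Fo$ survives with positive probability for some $\lambda\geq1$ and $\mu>0$.
\end{itemize}
\end{Corollary}

\begin{Remark}
Transitivity cannot be omitted. Attach a binary tree of depth $n$ to the $n$-th vertex of a ray. The resulting graph grows exponentially, but $\Fo$ never gets past the first seed on the ray.
\end{Remark}

The coexistence theorem of~\cite{CS} holds for \emph{every} $\lambda$. The next two theorems show that this depends on the divergence of the graph, and that non-amenability does not suffice. The definitions are in Section~\ref{sec:geom}.

\begin{Theorem}[Coexistence at all rates]\label{thm:morse}
Let $G$ have bounded degree and let $\lambda>0$.
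\begin{itemize}
\item[(a)] If $G$ contains a Morse tree, then there is $\mu_0=\mu_0(G,\lambda)>0$ such that $\Fo$ survives with positive probability for all $\mu<\mu_0$.
\item[(b)] If $G$ contains a Morse ray, then $\Fl$ survives almost surely for all $\mu\in(0,1)$.
\end{itemize}
In particular, coexistence holds for every $\lambda$ and all small $\mu$ on non-amenable hyperbolic graphs, transitive or not, and on Cayley graphs of finitely generated acylindrically hyperbolic groups.
\end{Theorem}

Theorem~\ref{thm:morse} contains both survival theorems of~\cite{CS}. It also applies to non-elementary relatively hyperbolic groups, to mapping class groups of closed surfaces of genus at least $2$, and to $\operatorname{Out}(F_n)$ for $n\geq2$; see~\cite{Osin}.

\begin{Theorem}[Extinction]\label{thm:ext}
Let $G$ have bounded degree and linear divergence along a sequence of scales. Then there is $\lambda_0<\infty$ such that $\Fo$ dies out almost surely for all $\lambda>\lambda_0$ and all $\mu\in(0,1)$. This applies to every Cartesian product of two infinite connected graphs of bounded degree.
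\end{Theorem}

The product of the $3$-regular tree with $\Z$ is vertex transitive and non-amenable. So the coexistence theorem of~\cite{CS}, as stated there, is false without hyperbolicity, and Corollary~\ref{cor:coex} is a form of it that remains true. For a large class of groups the last two theorems leave no gap.

\begin{Corollary}\label{cor:cat}
Let $G$ be a Cayley graph of an infinite group $\Gamma$ that acts properly and cocompactly on a CAT(0) space. Then $\Gamma$ is acylindrically hyperbolic if and only if for every $\lambda>0$ coexistence holds for all small $\mu$.
\end{Corollary}

FPPHE is not monotone in general: the examples in~\cite{CS2} show this in the range $\lambda<1$. It turns out that no such example exists for $\lambda\geq1$.

\begin{Theorem}[Monotonicity]\label{thm:mono}
Let $G$ have bounded degree. In the range $\lambda\geq1$, $\Fl$ survives almost surely, and the probability that $\Fo$ survives is non-increasing in $\lambda$ and in $\mu$. Hence there is $\lambda_c\in[1,\infty]$ such that coexistence holds for all small $\mu$ if $1\leq\lambda<\lambda_c$, and extinction holds for all $\mu$ if $\lambda>\lambda_c$.
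\end{Theorem}

In these terms, a vertex transitive graph has $\lambda_c>1$ exactly when it has exponential growth. A Morse tree gives $\lambda_c=\infty$, and linear divergence gives $\lambda_c<\infty$.

\subsection{Related processes}

In the two-type Richardson model each type starts from one active vertex. On $\Z^2$, H\"aggstr\"om and Pemantle~\cite{HP} proved coexistence for equal rates, and a recent preprint of Amir, Elboim and Kozma~\cite{AEK} rules it out for unequal rates. The comparison with one-type first passage percolation in Proposition~\ref{prop:ahead}(i) is standard for that model.

Morse geodesics were used in first passage percolation by Benjamini and Tessera~\cite{BT} to construct bi-infinite geodesics, and our Lemma~\ref{lem:bottle} is in the spirit of their argument. Lyons~\cite{Lyons} used a geodesic spanning tree to show that exponential growth forces $p_c\leq1/g$ on Cayley graphs. Our Proposition~\ref{prop:strict} implies that the random tree of first passage geodesics also has $p_c<1$ with positive probability.

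\subsection{Ideas of the proofs}

\paragraph{Proof idea of Theorems~\ref{thm:one} and~\ref{thm:lambda}.}
Call a path $\Lambda$-strict if every detour from it takes more than $\Lambda$ times as long as the segment it bypasses. Neither process can overtake the other on such a path when their rates differ by a factor less than $\Lambda$. A geodesic becomes $\Lambda$-strict if its passage times are divided by $\Lambda$, and this change of measure costs at most a factor $\Lambda$ per edge. Exponential growth should pay for this when $\Lambda$ is close to $1$.

To prove that it does, we apply the second moment method to a weighted count of strict paths. The key point is that the change of measure can be undone on two paths simultaneously, after which both are ordinary geodesics. What remains is a tree-graph bound of the kind used by Aizenman and Newman~\cite{AN} in percolation. No information on the shape of $G$ is needed.

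\paragraph{Proof idea of Theorem~\ref{thm:morse}.}
Whatever the seeds are, the path along which a vertex gets occupied is a quasi-geodesic for the passage time metric. Such a path must come close to each point of a Morse ray around which the passage times are typical. One such point surrounded by seeds makes $\Fl$ survive. A whole ray of such points, far from all seeds, makes $\Fo$ survive. To find this ray we use the cutset argument of~\cite[Section 5]{CS}.

\paragraph{Proof idea of Theorems~\ref{thm:ext} and~\ref{thm:mono}.}
For $\lambda\geq1$, a vertex belongs to $\Fl$ exactly when it can be reached from a seed by running at rate $\lambda$ without falling behind one-type first passage percolation. This condition is monotone. Under linear divergence and for large $\lambda$, it holds on an entire sphere.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains definitions and basic estimates, and Section~\ref{sec:mono} proves Theorem~\ref{thm:mono}. Strict paths are constructed in Section~\ref{sec:strict} and applied in Section~\ref{sec:exp}. Sections~\ref{sec:morse} and~\ref{sec:ext} prove Theorems~\ref{thm:morse} and~\ref{thm:ext}. Section~\ref{sec:open} lists what remains open, and Appendix~\ref{sec:app} proves two geometric lemmas.

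\section{Preliminaries}\label{sec:prelim}

We write $d$ for the graph distance and $B(x,r)$ for closed balls. A path $P$ is a sequence of consecutively adjacent vertices, and $|P|$ is its number of edges. If $P$ is self-avoiding, $P[u,v]$ is its segment between $u$ and $v$.

\subsection{Morse trees and divergence}\label{sec:geom}

A finite or infinite sequence of vertices $x_0,x_1,\dots$ is an \emph{$\alpha$-quasi-geodesic} if
\[
|i-j|/\alpha-\alpha\leq d(x_i,x_j)\leq\alpha|i-j|\quad\text{for all }i,j.
\]
Given a function $M$, it is \emph{$M$-Morse} if, for every $W\geq1$, every finite $W$-quasi-geodesic with both endpoints on it stays within distance $M(W)$ of it. A \emph{Morse ray} is an infinite quasi-geodesic that is $M$-Morse for some $M$.

Let $\T$ be the rooted tree in which every vertex has two children. A \emph{Morse tree} is a map $f:\T\to V(G)$ such that, for some $\alpha$ and $M$,
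\[
d_\T(u,v)/\alpha-\alpha\leq d(f(u),f(v))\leq\alpha\, d_\T(u,v)\quad\text{for all }u,v\in\T,
\]
and the image of every ray from the root is $M$-Morse. Replacing the first vertex of a Morse ray, or the image of the root, by $o$ only changes $\alpha$ and $M$. We therefore assume that Morse rays and trees start at $o$, and that $\alpha$ is an integer.

The examples in Theorem~\ref{thm:morse} come from the following known facts.
\begin{itemize}
\item In a hyperbolic graph all $\alpha$-quasi-geodesics are $M$-Morse for a common $M$, by the Morse lemma. So every infinite hyperbolic graph of bounded degree contains a Morse ray. A non-amenable graph of bounded degree contains a bilipschitz image of $\T$~\cite[Theorem 1.5]{BS}, which is a Morse tree if the graph is hyperbolic.
\item A finitely generated acylindrically hyperbolic group has a hyperbolically embedded subgroup $H$ that is the product of a free group of rank two and a finite group~\cite[Theorem 2.24]{DGO}. Quasi-geodesics with endpoints in $H$ stay uniformly close to $H$~\cite[Theorem 2]{Sisto}. Thus $H$ is undistorted, and projecting such quasi-geodesics to $H$ shows that a binary subtree of the free group is a Morse tree.
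\end{itemize}

We use the Morse property only through the next lemma. It is a known characterization (see~\cite[Proposition 3.24]{DMS} and~\cite{ADT}), and we include a proof in Appendix~\ref{sec:app}.

\begin{Lemma}\label{lem:middle}
For all $\alpha$, $M$ and $K\geq1$ there is an integer $D\geq1$ with the following property. Let $(x_i)$ be an $M$-Morse $\alpha$-quasi-geodesic, let $n=b-a\geq D$, and let $Q$ be a path from $x_a$ to $x_b$ with $|Q|\leq Kn$. Then $Q$ passes within distance $D$ of some $x_c$ with $a+n/3\leq c\leq b-n/3$.
\end{Lemma}

\begin{Definition}\label{def:LD}
$G$ has \emph{linear divergence along a sequence of scales} if there is an integer $K$ such that, for infinitely many integers $r$, any two vertices at distance $r$ from $o$ are joined by a path with at most $Kr$ edges that stays at distance at least $r/K$ from $o$.
\end{Definition}

The following lemma is also proved in Appendix~\ref{sec:app}.

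\begin{Lemma}\label{lem:LD}
The condition of Definition~\ref{def:LD} holds if $G$ is the Cartesian product of two infinite connected graphs of bounded degree. It also holds if some asymptotic cone of $G$ based at $o$ has no cut point.
\end{Lemma}

\subsection{First passage percolation}

Let $(t_e)$ be independent exponential variables of mean $1$, indexed by the edges and independent of the seeds. Let $T(P)$ be the sum of the $t_e$ along $P$, and let $T(x,y)$ be the infimum of $T(P)$ over paths from $x$ to $y$.

A self-avoiding path with $n$ edges satisfies $\P(T(P)\leq s)\leq s^n/n!$. Hence
\begin{equation}\label{eq:count}
\E\,\#\{\text{self-avoiding paths $P$ from $x$ with }T(P)\leq s\}\leq e^{\Delta s}.
\end{equation}
Almost surely, then, each $T(x,y)$ is attained by a unique path. From now on \emph{geodesic} means such a path. The geodesics from $o$ form a spanning tree, and by K\"onig's lemma this tree contains an infinite ray.

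Given $C\geq1$, call $x$ \emph{regular at scale $n$} if every self-avoiding path $P$ starting in $B(x,n)$ satisfies
\[
T(P)\leq Cn\ \text{ if }|P|\leq n,\qquad T(P)>n/C\ \text{ if }|P|=n.
\]
This event depends only on the edges inside $B(x,2n)$. Call $x$ \emph{$R$-regular} if it is regular at every integer scale $n\geq R$.

\begin{Lemma}\label{lem:reg}
For every $A>0$ there is $C=C(A,\Delta)$ such that, for all $x$ and $n\geq1$, the probability that $x$ is not regular at scale $n$ is at most $e^{-An}$.
\end{Lemma}

\begin{proof}
There are at most $\Delta^{2n+2}\leq\Delta^{4n}$ relevant paths. For each of them, the first condition fails with probability at most $e^{-Cn/2}\,\E e^{T(P)/2}\leq2^ne^{-Cn/2}$. The second fails with probability at most $(n/C)^n/n!\leq(e/C)^n$. Take $C$ large.
\end{proof}

\subsection{Construction of FPPHE from the passage times}

We use the construction of~\cite{CS}. Let $\tau(v)$ be the time at which $v$ is occupied, or activated if it is a seed. Each vertex has \emph{type} $1$ or $\lambda$, according to the process that holds it. The origin has type $1$ and $\tau(o)=0$.

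A vertex $u$ makes an \emph{attempt} on each neighbor $v$. The attempt occurs at time $\tau(u)+t_{uv}$ if $u$ has type $1$, and at time $\tau(u)+t_{uv}/\lambda$ otherwise. The first attempt on $v\neq o$ defines $\tau(v)$, and the vertex making it is the \emph{parent} of $v$. For fixed $\lambda$, almost surely the first attempt on each vertex is unique. Following parents gives the \emph{infection path} $\pi_v$ from $o$ to $v$. The vertex $v$ has type $\lambda$ if and only if $\pi_v$ contains a seed.

Put $\lambda_-=\min\{1,\lambda\}$, $\lambda_+=\max\{1,\lambda\}$ and $\kappa=\lambda_+/\lambda_-$. Directly from the construction,
\begin{align}
\tau(v)-\tau(u)&\leq T(u,v)/\lambda_-&&\text{for all }u,v,\label{eq:up}\\
\tau(v)-\tau(u)&\geq T(\pi_v[u,v])/\lambda_+&&\text{for }u\in\pi_v.\label{eq:low}
\end{align}
Therefore every segment $P$ of an infection path, with endpoints $u$ and $v$, satisfies
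\begin{equation}\label{eq:quasi}
T(P)\leq\kappa\,T(u,v).
\end{equation}

\section{Monotonicity (Proof of Theorem~\ref{thm:mono})}\label{sec:mono}

\begin{Proposition}\label{prop:ahead}
Let $\lambda\geq1$. Almost surely the following hold for every vertex $v$.
\begin{itemize}
\item[(i)] If $v$ has type $1$, then $\tau(v)=T(o,v)$ and the geodesic from $o$ to $v$ contains no seed.
\item[(ii)] The vertex $v$ has type $\lambda$ if and only if there is a path $(x_0,\dots,x_k)$, $k\geq0$, such that $x_0$ is a seed, $x_k=v$, and
\begin{equation}\label{eq:ahead}
T(o,x_0)+\lambda^{-1}T\bigl((x_0,\dots,x_i)\bigr)\leq T(o,x_i)\quad\text{for }0\leq i\leq k.
\end{equation}
\end{itemize}
\end{Proposition}

\begin{proof}
By~\eqref{eq:up}, $\tau(v)\leq T(o,v)$ for all $v$. If $\pi_v$ has no seed other than possibly $v$, then $\tau(v)=T(\pi_v)\geq T(o,v)$. In that case equality holds and $\pi_v$ is the geodesic. This gives (i).

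If $v$ has type $\lambda$, take the part of $\pi_v$ that starts at its first seed $x_0$. We have just seen that $\tau(x_0)=T(o,x_0)$. So the left side of~\eqref{eq:ahead} equals $\tau(x_i)$, which is at most $T(o,x_i)$.

Conversely, assume~\eqref{eq:ahead} and denote its left side by $s_i$. We show by induction that $x_i$ has type $\lambda$ and $\tau(x_i)\leq s_i$. This is clear for $i=0$. If it holds for $i$, then $x_i$ makes an attempt on $x_{i+1}$ no later than $s_{i+1}$, so $\tau(x_{i+1})\leq s_{i+1}$. Note that $x_{i+1}\neq o$, since $s_{i+1}>0$. If $x_{i+1}$ had type $1$, then by (i) its first attempt would come from a type $1$ parent at time $T(o,x_{i+1})\geq s_{i+1}$. This is incompatible with the attempt by $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Condition on the passage times and fix an infinite geodesic ray from $o$. It contains a seed almost surely. By Proposition~\ref{prop:ahead}(i) all its later vertices have type $\lambda$, so $\Fl$ survives.

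The condition in Proposition~\ref{prop:ahead}(ii) is preserved when seeds are added or $\lambda$ is increased. Under the usual coupling, the set of type $1$ vertices is therefore non-increasing in $\mu$ and in $\lambda\geq1$. This set is connected, so $\Fo$ survives exactly when it is infinite. Finally, let $\lambda_c$ be the supremum of the $\lambda\geq1$ for which $\Fo$ survives with positive probability for some $\mu>0$, with $\lambda_c=1$ if there is no such $\lambda$.
\end{proof}

\section{Strict paths}\label{sec:strict}

\subsection{Definition and properties of strict paths}

\begin{Definition}
Let $\Lambda\geq1$. A finite self-avoiding path $\gamma$ is \emph{$\Lambda$-strict} if
\[
T(Q)>\Lambda\,T(\gamma[u,w])
\]
for every path $Q$ that joins two distinct vertices $u,w$ of $\gamma$ and has no edge in common with $\gamma$. An infinite ray is $\Lambda$-strict if all its initial segments are.
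\end{Definition}

For $\gamma=(v_0,v_1,\dots)$ we abbreviate $\gamma[v_i,v_j]$ to $\gamma[i,j]$.

\begin{Lemma}\label{lem:basic}
Initial segments of a $\Lambda$-strict path are $\Lambda$-strict. Almost surely, a finite self-avoiding path is $1$-strict if and only if it is a geodesic. In particular, $\Lambda$-strict paths are geodesics.
\end{Lemma}

\begin{proof}
Let $\gamma=(v_0,\dots,v_n)$ be $\Lambda$-strict, let $i<j\leq m\leq n$, and let $Q$ join $v_i$ to $v_j$ without using an edge of $\gamma[0,m]$. Stop $Q$ when it first hits $\{v_j,\dots,v_n\}$, say at $v_l$. The stopped path uses no edge of $\gamma$. Hence $T(Q)>\Lambda T(\gamma[i,l])\geq\Lambda T(\gamma[i,j])$.

A geodesic is $1$-strict by uniqueness of geodesics. Conversely, let $\gamma$ be $1$-strict. Any other self-avoiding path with the same endpoints consists of edges of $\gamma$ and at least one piece $Q$ as in the definition. Replacing each such piece by the corresponding segment of $\gamma$ strictly decreases the passage time, and gives a path that uses every edge of $\gamma$.
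\end{proof}

\begin{Lemma}\label{lem:carry}
Let $\gamma=(v_0,v_1,\dots)$ be a $\Lambda$-strict ray.
\begin{itemize}
\item[(a)] If $\lambda_+\leq\Lambda$, $v_0=o$ and $\gamma$ contains no seed, then all vertices of $\gamma$ have type $1$.
\item[(b)] If $\kappa<\Lambda$, then $v_{j-1}$ is the parent of $v_j$ for all large $j$, wherever $\gamma$ starts.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that $v_{j-1}$ is not the parent of $v_j$, and that $\pi_{v_j}$ meets $\{v_0,\dots,v_{j-1}\}$. Let $v_i$ be its last vertex in this set and put $Q=\pi_{v_j}[v_i,v_j]$. Then $Q$ has no edge in $\gamma[0,j]$, so
\begin{equation}\label{eq:detour}
T(Q)>\Lambda\,T(\gamma[i,j]).
\end{equation}

(a) We show by induction that $\pi_{v_j}=\gamma[0,j]$. If this holds for all smaller indices, then $\tau(v_i)=T(\gamma[0,i])$ for $i<j$, and $\tau(v_j)\leq T(\gamma[0,j])$. If $v_{j-1}$ were not the parent of $v_j$, then~\eqref{eq:low} and~\eqref{eq:detour} would give
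\[
\tau(v_j)\geq\tau(v_i)+T(Q)/\lambda_+>T(\gamma[0,j]),
\]
a contradiction.

(b) Here~\eqref{eq:detour} contradicts~\eqref{eq:quasi}. So if $v_{j-1}$ is not the parent of $v_j$, then $\pi_{v_j}$ avoids $\{v_0,\dots,v_{j-1}\}$. Fix a path $Q_0$ from some $v_k$ to $o$ whose only vertex on $\gamma$ is its first one. For $j>k$ as above, $Q_0$ followed by $\pi_{v_j}$ has no edge in $\gamma[0,j]$. By strictness, \eqref{eq:low} and~\eqref{eq:up},
\[
\Lambda\,T(\gamma[k,j])<T(Q_0)+\lambda_+\tau(v_j)\leq T(Q_0)+\lambda_+\tau(v_k)+\kappa\,T(\gamma[k,j]).
\]
Since $\kappa<\Lambda$ and $T(\gamma[k,j])\to\infty$ by~\eqref{eq:count}, this holds for only finitely many $j$.
\end{proof}

\subsection{Existence of a strict ray}

In this subsection $G$ is vertex transitive with exponential growth.

\begin{Proposition}\label{prop:strict}
Let $\Lambda\geq1$ and $\mu\in[0,1)$ satisfy $\Lambda/(1-\mu)\leq\Lambda_G$. With positive probability there is a $\Lambda$-strict ray from $o$ that contains no seed.
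\end{Proposition}

We need two lemmas. For $\theta>0$ define
\[
\chi(\theta):=\sum_v\E\,e^{-\theta T(o,v)}.
\]

\begin{Lemma}\label{lem:chi}
There is $h\in[g-1,\Delta]$ such that $\theta/(\theta-h)\leq\chi(\theta)<\infty$ for all $\theta>h$.
\end{Lemma}

\begin{proof}
Let $\mathcal A_s=\{v:T(o,v)\leq s\}$ and $N(s)=\E|\mathcal A_s|$. By~\eqref{eq:count}, $1\leq N(s)\leq e^{\Delta s}$. Exponential variables are memoryless. So, given $\mathcal A_s$, the set $\mathcal A_{s+s'}$ is distributed as the set of vertices within passage time $s'$ of $\mathcal A_s$ in an independent environment. By transitivity, $N(s+s')\leq N(s)N(s')$.

By Fekete's lemma, $h:=\lim s^{-1}\log N(s)\leq\Delta$ exists and $N(s)\geq e^{hs}$ for all $s$. Both bounds on $\chi$ follow from
\[
\chi(\theta)=\theta\int_0^\infty e^{-\theta s}N(s)\,ds.
\]
Using one shortest path from $o$ to each $v$ gives $\chi(\theta)\geq\sum_v(1+\theta)^{-d(o,v)}$. This is infinite for $\theta<g-1$, so $h\geq g-1$.
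\end{proof}

The second lemma is a form of the van den Berg--Kesten inequality~\cite{BK}, with its usual proof.

\begin{Lemma}\label{lem:BK}
For $i=1,2,3$, let $\mathcal P_i$ be a family of finite self-avoiding paths and let $w_i(P)=c_i(P)e^{-\theta_iT(P)}$, with deterministic $c_i(P)\geq0$ and $\theta_i>0$. Then
\[
\E\sup w_1(P_1)w_2(P_2)w_3(P_3)\leq\prod_{i=1}^3\E\sup_{P\in\mathcal P_i}w_i(P),
\]
where the first supremum is over pairwise edge-disjoint paths $P_i\in\mathcal P_i$.
\end{Lemma}

\begin{proof}
By monotone convergence we may take the families finite. One edge at a time, replace $t_e$ by independent copies $t_e^1,t_e^2,t_e^3$, and let $w_i$ use $t_e^i$.

Condition on all other variables. Let $F_i$ be the supremum over those triples in which the two paths other than $P_i$ avoid $e$. It is a non-increasing function of the passage time of $e$. The replacement changes the full supremum from $\max_iF_i(t_e)$ to $\max_iF_i(t_e^i)$. For each $u$ the three events $\{F_i(t_e)>u\}$ are nested, so
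\[
\P\bigl(\max\nolimits_iF_i(t_e)>u\bigr)=\max\nolimits_i\P\bigl(F_i(t_e)>u\bigr)\leq\P\bigl(\max\nolimits_iF_i(t_e^i)>u\bigr).
\]
Thus no replacement decreases the expectation. At the end the three weights are independent, and we drop the disjointness requirement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
For a finite set $F$ of edges, let $t^F$ be the environment obtained by multiplying $t_e$ by $\Lambda$ for each $e\in F$. The function $\Lambda e^{-(\Lambda-1)t}$ is the density of the exponential law of rate $\Lambda$ with respect to that of rate $1$. Hence, for measurable $\Phi\geq0$,
\begin{equation}\label{eq:tilt}
\E\Bigl[\Lambda^{|F|}e^{-(\Lambda-1)\sum_{e\in F}t_e}\,\Phi(t^F)\Bigr]=\E\,\Phi(t).
\end{equation}
Put $q=\Lambda/(1-\mu)$ and fix $\theta>h$. For each finite self-avoiding path $\gamma$ from $o$, set
\[
Y(\gamma):=q^{|\gamma|}\,e^{-(\Lambda-1)T(\gamma)}\,e^{-\theta\Lambda T(\gamma)}\,\mathbf 1\{\gamma\text{ is $\Lambda$-strict and has no seed}\},
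\qquad X:=\sum_\gamma Y(\gamma).
\]

\paragraph{Step 1: the first moment.}
Let $F$ be the edge set of $\gamma$. The path has no seed with probability $(1-\mu)^{|\gamma|}$, and it is $\Lambda$-strict for $t$ exactly when it is $1$-strict for $t^F$. By~\eqref{eq:tilt} and Lemma~\ref{lem:basic},
\[
\E\,Y(\gamma)=\E\bigl[e^{-\theta T(\gamma)};\ \gamma\text{ is a geodesic}\bigr].
\]
Summing over $\gamma$ gives $\E X=\chi(\theta)$.

\paragraph{Step 2: pairs of paths.}
Strict paths are geodesics, and geodesics are unique. So $Y(\gamma)Y(\gamma')$ vanishes almost surely unless $\gamma$ and $\gamma'$ share an initial segment $\eta$ and are disjoint afterwards. Fix such a pair, and let $F$ be the edge set of $\gamma\cup\gamma'$. Then $|F|=|\gamma|+|\gamma'|-|\eta|$, and both paths are free of seeds with probability $(1-\mu)^{|F|}$. Moreover,
\[
q^{|\gamma|+|\gamma'|}(1-\mu)^{|F|}\,e^{-(\Lambda-1)(T(\gamma)+T(\gamma'))}\leq q^{|\eta|}\,\Lambda^{|F|}e^{-(\Lambda-1)\sum_{e\in F}t_e}.
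\]
If $\gamma$ is $\Lambda$-strict for $t$, then it is $1$-strict for $t^F$. Indeed, the passage times of its segments are multiplied by exactly $\Lambda$, and those of its detours do not decrease. The same holds for $\gamma'$. Therefore~\eqref{eq:tilt} gives
\[
\E\,Y(\gamma)Y(\gamma')\leq q^{|\eta|}\,\E\bigl[e^{-\theta T(\gamma)-\theta T(\gamma')};\ \gamma\text{ and }\gamma'\text{ are geodesics}\bigr].
\]
Let $\eta_{xy}$ be the common part of the geodesics from $o$ to $x$ and from $o$ to $y$. Summing over pairs,
\begin{equation}\label{eq:second}
\E X^2\leq\sum_{x,y}\E\bigl[q^{|\eta_{xy}|}e^{-\theta T(o,x)-\theta T(o,y)}\bigr].
\end{equation}

\paragraph{Step 3: the second moment.}
Let $z$ be the last vertex of $\eta=\eta_{xy}$. The quantity inside the expectation in~\eqref{eq:second} equals
\[
q^{|\eta|}e^{-2\theta T(\eta)}\cdot e^{-\theta T(P)}\cdot e^{-\theta T(P')},
\]
where $\eta$, $P$ and $P'$ are edge-disjoint and run from $o$ to $z$, from $z$ to $x$ and from $z$ to $y$. We sum over the possible $z$, apply Lemma~\ref{lem:BK}, and then sum over $x$ and $y$ using transitivity. This yields
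\[
\E X^2\leq\chi(\theta)^2\sum_z\E\sup_{\eta:o\to z}q^{|\eta|}e^{-2\theta T(\eta)},
\]
the supremum being over self-avoiding paths.

Let $\varepsilon=h/(8\Delta)\in(0,1)$. Then $q\leq\Lambda_G\leq2^\varepsilon$ and $(1-\varepsilon)\frac{3h}2+4\Delta\varepsilon\leq2h\leq2\theta$. Hence
\[
q^{|\eta|}e^{-2\theta T(\eta)}\leq\bigl(e^{-3hT(\eta)/2}\bigr)^{1-\varepsilon}\bigl(2^{|\eta|}e^{-4\Delta T(\eta)}\bigr)^{\varepsilon}\leq e^{-3hT(\eta)/2}+2^{|\eta|}e^{-4\Delta T(\eta)}.
\]
The first term contributes at most $\chi(3h/2)$ to the sum over $z$. The second contributes at most $\sum_{n\geq0}\bigl(2\Delta/(1+4\Delta)\bigr)^n\leq2$, as we see by summing over all $\eta$. Thus
\[
\E X^2\leq\Psi\,(\E X)^2,\qquad\Psi:=\chi(3h/2)+2.
\]
The constant $\Psi$ does not depend on $\theta$. It is finite because $h\geq g-1>0$.

\paragraph{Step 4: conclusion.}
By the Paley--Zygmund inequality, $\P(X\geq\chi(\theta)/2)\geq1/(4\Psi)$. Paths with fewer than $n$ edges contribute at most $\sum_{k<n}(q\Delta)^k$ to $X$. By Lemma~\ref{lem:chi}, this is less than $\chi(\theta)/2$ when $\theta$ is close enough to $h$.

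So, for each $n$, with probability at least $1/(4\Psi)$ there is a $\Lambda$-strict path from $o$ with no seed and at least $n$ edges. These events decrease with $n$. On their intersection, Lemma~\ref{lem:basic} and K\"onig's lemma give the required ray.
\end{proof}

\section{Survival under exponential growth (Proofs of Theorems~\ref{thm:one} and~\ref{thm:lambda})}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Proposition~\ref{prop:strict} with $\Lambda=\max\{1,\lambda\}$, and then Lemma~\ref{lem:carry}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
The case $\lambda\geq1$ is part of Theorem~\ref{thm:mono}. Let $1/\Lambda_G<\lambda<1$, so that $\kappa<\Lambda_G$.

Consider the event that a $\Lambda_G$-strict ray starts from some vertex. It has positive probability, by Proposition~\ref{prop:strict} with seed density $0$. It depends only on the passage times and is invariant under automorphisms. A product measure on an infinite transitive graph is ergodic, so the event has probability one.

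Condition on the passage times and fix such a ray. Almost surely it contains infinitely many seeds. By Lemma~\ref{lem:carry}(b), all but finitely many of its vertices have type $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coex}]
Under (i), the two theorems give (ii) with $\Lambda=\Lambda_G^{1/2}$ and $\mu_0=1-\Lambda_G^{-1/2}$. Clearly (ii) implies (iii). Finally, suppose that $g=1$, $\lambda\geq1$ and $\mu>0$. By Proposition~\ref{prop:ahead}(i), the expected number of type $1$ vertices is at most $\sum_v(1-\mu)^{d(o,v)}<\infty$. So (iii) fails.
\end{proof}

\section{Survival at all rates (Proof of Theorem~\ref{thm:morse})}\label{sec:morse}

\subsection{Infection paths near a regular point}

Let $C$ be the constant in the definition of regularity, and put $L=\lceil2\kappa C^2\rceil$.

\begin{Lemma}\label{lem:short}
Let $x$ be $R$-regular and let $n\geq R$ be an integer. Every segment $P$ of an infection path with both endpoints in $B(x,n)$ has fewer than $Ln$ edges.
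\end{Lemma}

\begin{proof}
By~\eqref{eq:quasi} and regularity at scale $n$, we have $T(P)\leq2\kappa Cn\leq Ln/C$. If $|P|\geq Ln$, regularity at scale $Ln$ applied to the first $Ln$ edges of $P$ gives $T(P)>Ln/C$.
\end{proof}

\begin{Lemma}\label{lem:bottle}
For every integer $R\geq1$ there is an integer $R'=R'(R,\alpha,M,L)\geq R$ with the following property. Let $(x_i)_{i\geq0}$ be an $M$-Morse $\alpha$-quasi-geodesic with $x_0=o$, and suppose that $x_m$ is $R$-regular. Then $\pi_{x_j}$ meets $B(x_m,R')$ for every $j\geq m$.
\end{Lemma}

\begin{proof}
Let $D$ be given by Lemma~\ref{lem:middle} for $K=L(\alpha+1)+2$, and let $n_0=\max\{R,\,3\alpha(\alpha+2D)+1\}$. Write $\pi=\pi_{x_j}$. Call a pair $a\leq m\leq b$ \emph{admissible} if both $x_a$ and $x_b$ are within distance $D$ of $\pi$. The pair $(0,j)$ is admissible. Choose an admissible pair that minimizes $n=b-a$, and take $u,v\in\pi$ with $d(u,x_a)\leq D$ and $d(v,x_b)\leq D$.

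Suppose that $n\geq n_0$. Then $u,v\in B(x_m,(\alpha+1)n)$, so $|\pi[u,v]|<L(\alpha+1)n$ by Lemma~\ref{lem:short}. Adding shortest paths from $x_a$ to $u$ and from $v$ to $x_b$ gives a path $Q$ from $x_a$ to $x_b$ with $|Q|\leq Kn$.

By Lemma~\ref{lem:middle}, some vertex of $Q$ is within distance $D$ of some $x_c$ with $a+n/3\leq c\leq b-n/3$. The distances from $x_c$ to $x_a$ and to $x_b$ are at least $n/(3\alpha)-\alpha>2D$. So this vertex is not on the two added paths, and it lies on $\pi$. Then one of $(a,c)$ and $(c,b)$ is admissible, which contradicts minimality.

Hence $n<n_0$, and $d(u,x_m)\leq R':=D+\alpha n_0$.
\end{proof}

\subsection{Survival of $\Fl$}

\begin{proof}[Proof of Theorem~\ref{thm:morse}(b)]
Let $(x_i)$ be a Morse ray from $o$, and take $C$ from Lemma~\ref{lem:reg} with $A=1$. Each $x_m$ is $R$-regular with probability at least $1-2e^{-R}$. By Fatou's lemma, infinitely many $x_m$ are $R$-regular with at least the same probability. So almost surely this happens for some $R$.

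Condition on the passage times and fix such an $R$. Choose infinitely many $R$-regular vertices $x_m$ whose balls $B(x_m,R')$ are disjoint and do not contain $o$. Almost surely one of these balls consists entirely of seeds. By Lemma~\ref{lem:bottle}, the infection path of every $x_j$ with $j\geq m$ meets this ball, and from there on it has type $\lambda$. The type $\lambda$ cluster of the ball is therefore infinite.
\end{proof}

\subsection{Survival of $\Fo$}

\begin{proof}[Proof of Theorem~\ref{thm:morse}(a)]
Let $f$ be a Morse tree that sends the root to $o$. We choose the constants in the following order. Let $\beta=\alpha(\alpha+2)$, and take $C$ from Lemma~\ref{lem:reg} with $A=\beta\log2+1$. Let $R=6$, take $R'$ from Lemma~\ref{lem:bottle}, and let $\rho=(L+1)(R'+\alpha)$. Finally, define $\mu_0$ by $2^{\beta\rho+1}\Delta^{\rho+1}\mu_0=1/20$, and let $\mu<\mu_0$.

\paragraph{Step 1: a good ray.}
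For $v\in\T$ and $n\geq R$, call $(v,n)$ \emph{bad} if $f(v)$ is not regular at scale $n$, or if $n=\rho$ and $B(f(v),\rho)$ contains a seed. This event is determined inside $B(f(v),2n)$. Assign the pair $(v,n)$ to the ancestor of $v$ that lies $\beta n$ generations above it, or to the root if there is no such ancestor. Say that $u\in\T$ is \emph{removed} if a bad pair is assigned to it. For each $n$, at most $2^{\beta n+1}$ pairs are assigned to $u$. Hence
\[
\P(u\text{ is removed})\leq\sum_{n\geq R}2^{\beta n+1}e^{-An}+2^{\beta\rho+1}\Delta^{\rho+1}\mu\leq\frac1{10}.
\]

Suppose that $u$ and $u'$ are incomparable, meaning that neither is an ancestor of the other. If $(v,n)$ and $(v',n')$ are assigned to $u$ and $u'$, then $d_\T(v,v')\geq\beta(n+n')$, and so
\[
d(f(v),f(v'))\geq(\alpha+2)(n+n')-\alpha>2n+2n'.
\]
The removals of pairwise incomparable vertices thus depend on disjoint sets of variables, and are independent.

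If every ray from the root contains a removed vertex, then the first removed vertices of these rays are the leaves of a finite subtree in which every other vertex has two children. The number of such subtrees with $k$ leaves is a Catalan number, and is at most $4^{k-1}$. So this event has probability at most $\sum_{k\geq1}4^{k-1}10^{-k}=1/6$.

With probability at least $5/6$, some ray from the root therefore has no removed vertex. No vertex $v$ of this ray belongs to a bad pair, since all ancestors of $v$ are on the ray. Its image $(x_i)$ consists of $R$-regular vertices, and there is no seed within distance $\rho$ of it.

\paragraph{Step 2: the good ray has type $1$.}
Fix $j\geq1$ and let $\pi=\pi_{x_j}$. By Lemma~\ref{lem:bottle} there are vertices $p_m\in\pi\cap B(x_m,R')$ for $0\leq m\leq j$, and we may take $p_0=o$ and $p_j=x_j$. The segments $\pi[p_m,p_{m+1}]$ cover $\pi$. Each of them has both endpoints in $B(x_m,R'+\alpha)$, so by Lemma~\ref{lem:short} it is contained in $B(x_m,\rho)$. Hence $\pi$ contains no seed, and $x_j$ has type $1$.
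\end{proof}

A Morse tree contains a Morse ray. The last assertion of Theorem~\ref{thm:morse} therefore follows from (a), (b) and the examples in Section~\ref{sec:geom}.

\section{Extinction of $\Fo$ (Proof of Theorem~\ref{thm:ext})}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $K$ be as in Definition~\ref{def:LD}, take $C$ from Lemma~\ref{lem:reg} with $A=1$, and let
\[
\lambda>\lambda_0:=C^2K(K+1).
\]
By the Borel--Cantelli lemma, almost surely $o$ is regular at all large scales. Fix an infinite geodesic ray $\gamma$ from $o$, depending only on the passage times. Almost surely it contains a seed $s$.

Let $r$ be a large scale from Definition~\ref{def:LD}, and let $x$ be the first vertex of $\gamma$ at distance $r$ from $o$. For large $r$ it comes after $s$. Let $y$ be any vertex at distance $r$ from $o$. There is a self-avoiding path $Q$ from $x$ to $y$ with $|Q|\leq Kr$ that stays at distance at least $r/K$ from $o$. Regularity of $o$ at the scales $r$, $Kr$ and $\lceil r/K\rceil$ gives
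\[
T(\gamma[s,x])\leq T(o,x)\leq Cr,\qquad T(Q)\leq CKr,\qquad T(o,w)>\frac r{CK}\ \text{ for all }w\in Q.
\]

We check~\eqref{eq:ahead} for the path formed by $\gamma[s,x]$ followed by $Q$. It holds along $\gamma[s,x]$ because $\gamma$ is a geodesic and $\lambda\geq1$. Along $Q$, its left side is at most $T(o,s)+C(K+1)r/\lambda$. Since $\lambda>\lambda_0$, this is less than $r/(CK)$ once $r$ is large, uniformly in $y$.

By Proposition~\ref{prop:ahead}(ii), every vertex at distance $r$ from $o$ has type $\lambda$. So $\Fo$ is confined to $B(o,r)$. The statement about products follows from Lemma~\ref{lem:LD}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
We use the rank dichotomy of Kent and Ricks~\cite{KR}, in the form stated by Petyt, Spriano and Zalloum~\cite{PSZ}. It says that a group acting properly and cocompactly on a CAT(0) space is acylindrically hyperbolic, or is virtually cyclic, or has no asymptotic cone with a cut point.

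In the first case, Theorem~\ref{thm:morse} gives coexistence for every $\lambda$ and small $\mu$. In the second, Corollary~\ref{cor:coex} gives extinction for $\lambda\geq1$. In the third, Lemma~\ref{lem:LD} and Theorem~\ref{thm:ext} give extinction for large $\lambda$.
\end{proof}

\section{Open questions and concluding remarks}\label{sec:open}

We have characterized the vertex transitive graphs with $\lambda_c>1$. Outside classes such as CAT(0) groups, we have not characterized those with $\lambda_c=\infty$. A Morse tree is sufficient. By Theorem~\ref{thm:ext} and Lemma~\ref{lem:LD}, it is necessary that every asymptotic cone have a cut point.

\begin{Question}
Does every vertex transitive graph with $\lambda_c=\infty$ contain a Morse tree?
\end{Question}

The question of~\cite{CS} on the survival of $\Fl$ under exponential growth is answered here only in part. For vertex transitive graphs the answer is positive when $\lambda>1/\Lambda_G$, and it is positive for all $\lambda$ when there is a Morse ray. We expect it to be negative for small $\lambda$ on some products, but we have no proof.

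\begin{Question}
Is there strong survival on the product of a regular tree with $\Z$ when $\lambda$ and $\mu$ are small?
\end{Question}

We made no attempt to optimize $\Lambda_G$. For the product of the $3$-regular tree with $\Z$ we know that $1<\lambda_c<\infty$, but we know neither the value of $\lambda_c$ nor what happens at $\lambda=\lambda_c$.

\appendix
\section{Proofs of Lemmas~\ref{lem:middle} and~\ref{lem:LD}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
Let $W=4\alpha K$. Give weight $1$ to the edges of $Q$ and weight $W$ to all other edges. Let $(y_0,\dots,y_l)$ be a path of minimum weight from $x_a$ to $x_b$. By minimality $|k-k'|\leq W d(y_k,y_{k'})$, so this path is a $W$-quasi-geodesic. Its weight is at most $Kn$, so at most $n/(4\alpha)$ of its edges lie outside $Q$. For large $n$ we have $l\geq1$.

Choose indices $i(k)$ with $d(y_k,x_{i(k)})\leq M(W)$, $i(0)=a$ and $i(l)=b$. Let $k_2$ be the first $k$ with $i(k)>b-n/3$, and let $k_1$ be the last $k<k_2$ with $i(k)<a+n/3$. If $n$ exceeds a constant depending only on $\alpha$ and $M(W)$, then
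\[
k_2-k_1\geq d(y_{k_1},y_{k_2})\geq\frac n{3\alpha}-\alpha-2M(W)>\frac n{4\alpha}+2.
\]
So at least one edge of $(y_{k_1+1},\dots,y_{k_2-1})$ belongs to $Q$. An endpoint $y_k$ of this edge is within distance $M(W)$ of $x_{i(k)}$, and $a+n/3\leq i(k)\leq b-n/3$. Take $D$ larger than $M(W)$ and the constant above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LD}]
Let $G=H_1\times H_2$ and $o=(o_1,o_2)$. Given $r$, fix $z_i\in H_i$ at distance $r$ from $o_i$. If $x=(x_1,x_2)$ is at distance $r$ from $o$, then one coordinate, say $x_1$, is at distance at least $r/2$ from its origin. Move the second coordinate to $z_2$, and then the first to $z_1$. This joins $x$ to $(z_1,z_2)$ in at most $4r$ steps, at distance at least $r/2$ from $o$. Thus $K=8$ works.

Now take an asymptotic cone without cut points, with ultrafilter $\omega$ and scaling sequence $r_n\to\infty$, which we may take to be integers. Suppose that Definition~\ref{def:LD} fails. Then there are $K_n\to\infty$ and, for large $n$, vertices $x_n,y_n$ at distance $r_n$ from $o$ that are not joined as required with the constant $K_n$.

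Their limits in the cone differ from the base point. The cone is a geodesic space, so the complement of the base point, being connected and open, is path connected. The two limits are therefore joined by a continuous path that stays at distance at least some $\varepsilon>0$ from the base point. Choose finitely many points along this path, with consecutive distances less than $\varepsilon/2$. Represent them by sequences of vertices, and join consecutive representatives by shortest paths. For $\omega$-almost every $n$ this gives a path from $x_n$ to $y_n$ of length $O(r_n)$ at distance at least $\varepsilon r_n/3$ from $o$. This contradicts $K_n\to\infty$.
\end{proof}

\end{document}
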